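\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Existence of closed static Einstein--Yang--Mills universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{83C20 (primary), 53C07, 34B15}
\keywords{Einstein--Yang--Mills equations, static spacetime, cosmological constant}

\begin{document}
\begin{abstract}
We prove that the $SU(2)$ Einstein--Yang--Mills equations with positive cosmological constant have a static, spherically symmetric solution on $\mathbb R\times\mathbb S^3$ with any prescribed positive number of nodes, as predicted numerically in 1996. The cosmological constants lie in $(\frac14,\frac34]$ and tend to $\frac14$. We also construct the branches of solutions with a horizon that end at closed solutions.
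\end{abstract}
\maketitle

\section{Introduction}
A static, spherically symmetric, purely magnetic $SU(2)$ Einstein--Yang--Mills field consists of a metric and a connection
\begin{equation}
\label{eqn_ansatz}
\begin{split}
g&=-V^2(x)\,dt^2+dx^2+r^2(x)\,(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\\
A&=w(x)\,(\mathfrak t_1\,d\vartheta+\mathfrak t_2\sin\vartheta\,d\varphi)+\mathfrak t_3\cos\vartheta\,d\varphi
\end{split}
\end{equation}
that solve the coupled field equations with some cosmological constant $\Lambda$. Here the $\mathfrak t_i$ form a standard basis of $\mathfrak{su}(2)$. The zeros of $w$ are called \emph{nodes}. We use the units of \cite{VSLHB,BFM06}, in which $\Lambda$ is the only parameter of the theory.

For $\Lambda=0$, Bartnik and McKinnon \cite{BK} discovered numerically a sequence of smooth asymptotically flat solutions, indexed by the number of nodes. Their existence was established in \cite{SWYM,SW,BFM94}.

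For $\Lambda>0$, space can be compact. The Einstein static universe
\begin{equation}
\label{eqn_Einstein}
V=1,\qquad r=\sqrt2\sin\frac{x}{\sqrt2},\qquad w=\cos\frac{x}{\sqrt2},\qquad \Lambda=\frac34
\end{equation}
is an explicit solution on $\mathbb R\times \mathbb S^3$ with one node. Volkov, Straumann, Lavrelashvili, Heusler and Brodbeck \cite{VSLHB} found the following picture numerically; see also \cite{Mol,TMT}. For each $n\geq1$ there is a branch of solutions with $n$ nodes, a regular centre and a horizon. It exists for $0<\Lambda<\Lambda_{\rm reg}(n)$. At the upper end the horizon shrinks to a point, and a smooth solution on $\mathbb R\times\mathbb S^3$ appears. The first values of $\Lambda_{\rm reg}(n)$ are $0.75$, $0.364$, $0.293$, $0.270$, $0.261$, and the predicted limit is $\frac14$.

An existence proof for the compact solutions was asked for in \cite[Section 1]{VSLHB}. By perturbation from $\Lambda=0$, Linden \cite{Lin01} obtained any prescribed finite number of solutions with a horizon, provided that $\Lambda$ is small depending on that number. He also constructed solutions with infinitely many nodes for small $\Lambda$ \cite{Lin07}. The possible global behaviours of solutions were classified by Breitenlohner, Forg\'acs and Maison \cite{BFM06}, extending \cite{Lin00}. They posed the problem of continuing Linden's existence result along the branches up to the $3$-sphere solutions, and of extending it to black holes \cite[Section 1]{BFM06}. To our knowledge, \eqref{eqn_Einstein} has remained the only solution of the form \eqref{eqn_ansatz} on $\mathbb R\times\mathbb S^3$ whose existence is proved.

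This paper proves the existence of the compact solutions and of the branches. An endpoint $x_0$ of an interval on which $r,V>0$ is a \emph{regular centre} if $r$ extends to a smooth odd function of $x-x_0$ and $V,w$ extend to smooth even functions, with $|r'|=|w|=1$ and $V>0$ at $x_0$. It is a \emph{regular horizon} if $V$ extends to a smooth odd function and $r,w$ extend to smooth even functions, with $V'\neq0$ and $r>0$ at $x_0$. A solution on a bounded interval $(0,\omega)$ with a regular centre at $0$ is a \emph{closed solution} if $\omega$ is a regular centre, and a \emph{horizon solution} if $\omega$ is a regular horizon. A closed solution defines a smooth field on $\mathbb R\times\mathbb S^3$. We assume $\Lambda>0$ throughout.

\begin{theorem}
\label{thm_closed}
For every $n\geq1$ there exists a closed solution with exactly $n$ nodes such that
$$r(\omega-x)=r(x),\qquad V(\omega-x)=V(x),\qquad w(\omega-x)=(-1)^nw(x).$$
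\end{theorem}

\begin{theorem}
\label{thm_bounds}
Every closed solution satisfies $\frac14<\Lambda\leq\frac34$, and $\Lambda=\frac34$ holds only for the Einstein static universe. For each $\epsilon>0$, the number of nodes is bounded among all closed solutions and horizon solutions with $\Lambda\geq\frac14+\epsilon$.
\end{theorem}

Let $\Lambda_n$ be the least cosmological constant of a closed solution with $n$ nodes; the minimum is attained by Lemma \ref{lem_compact}. The two theorems give $\Lambda_1\le\frac34$, $\Lambda_n>\frac14$ and $\Lambda_n\to\frac14$. In particular, both bounds in Theorem \ref{thm_bounds} are sharp.

\begin{theorem}
\label{thm_branch}
For every $n\geq1$ and every $\Lambda\in(0,\Lambda_n)$ there exists a horizon solution with exactly $n$ nodes. More precisely, for each $\Lambda_0\in(0,\frac14]$ there is a compact connected family of horizon solutions and closed solutions, all with $n$ nodes, that contains a solution with $\Lambda=\Lambda_0$ and a closed solution.
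\end{theorem}

Thus a given $\Lambda$ admits horizon solutions with every number of nodes if and only if $\Lambda\leq\frac14$. The same barriers produce black holes of the kind found numerically in \cite{TMT}.

\begin{theorem}
\label{thm_bh}
Suppose $0<\Lambda\leq\frac14$, $0<r_0\leq1$ and $\Lambda r_0^2<\frac15$. For every $n\geq1$ there exists a solution with exactly $n$ nodes between a regular horizon of radius $r_0$ and a regular horizon of radius larger than $(2\Lambda)^{-1/2}$.
\end{theorem}

\begin{remark}
The numerical results also suggest that there is only one closed solution for each $n$. We do not prove this, and we do not show that the closed solutions in Theorem \ref{thm_branch} are symmetric. We study only the static region. The transition in \cite{VSLHB} between de Sitter asymptotics and a singularity behind the horizon is not considered. None of our proofs relies on numerical computation.
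\end{remark}

Closing up a solution by reflection across a totally geodesic orbit is the method by which B\"ohm \cite{Boh} constructed cohomogeneity one Einstein metrics. Chi \cite{Chi} combined it with explicit barriers and an intermediate value argument. We use this scheme with two shooting parameters, since $\Lambda$ is an unknown of the problem. The counting of nodes near a horizon is in the spirit of \cite{SW,BFM94,Lin01}.

The main new ingredient is the function $\Phi$ in \eqref{eqn_Phi}. Its derivative is a sum of non-negative terms when $|w|\leq1$ and $\Lambda\leq\frac14$. This excludes closed solutions with $\Lambda\leq\frac14$. It also determines the sign of $V'$ at the equator, and it separates the solutions that leave the strip $|w|\leq1$ from those that collapse inside it. These two facts let us compute the winding numbers behind Theorems \ref{thm_closed} and \ref{thm_branch}.

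Section \ref{sec_equation} sets up the equations. Section \ref{sec_local} describes the solutions near a centre and near a horizon. In Section \ref{sec_global} we introduce the barriers and prove Theorem \ref{thm_bounds}. The existence theorems are proved in Section \ref{sec_shooting}. The algebraic identities are verified in Appendix \ref{app_identities}.

\section{The static Einstein--Yang--Mills equations}
\label{sec_equation}
A prime denotes $\frac{d}{dx}$. We use the variables of \cite{BFM94,BFM06}, with the opposite sign for $T$:
$$N:=r',\quad U:=w',\quad T:=\frac{1-w^2}{r},\quad \kappa:=N+\frac{rV'}{V},\quad H:=\kappa+N.$$
The field equations for \eqref{eqn_ansatz} are
\begin{align}
\label{eqn_N}
2rN'&=1-N^2-2U^2-T^2-\Lambda r^2,\\
\label{eqn_U}
(VU)'&=-\frac{VwT}{r},\\
\label{eqn_V}
(r^2V')'&=V(2U^2+T^2-\Lambda r^2),
\end{align}
together with the constraint
\begin{equation}
\label{eqn_C}
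2rNV'=V(1-N^2+2U^2-T^2-\Lambda r^2);
\end{equation}
see \cite[Section 2]{BFM06}. The system \eqref{eqn_N}--\eqref{eqn_V} is regular and analytic where $r,V>0$. By \eqref{eqn_Bianchi}, it preserves \eqref{eqn_C}, and \eqref{eqn_V} follows from the other three equations where $N\neq0$. We frequently use the consequences
\begin{align}
\label{eqn_VrN}
(VrN)'&=V(1-T^2-\Lambda r^2),\\
\label{eqn_VwU}
(VwU)'&=V\left(U^2-\frac{w^2T}{r}\right),\\
\label{eqn_mass}
\left(\frac NV\right)'&=-\frac{2U^2}{rV},\qquad \left(r(1-N^2)-\frac{\Lambda r^3}{3}\right)'=N(2U^2+T^2).
\end{align}

Introduce $\tau$ by $d\tau=dx/r$, and let a dot denote $\frac{d}{d\tau}$. The equations become the polynomial system
\begin{equation}
\label{eqn_system}
\begin{aligned}
\dot r&=rN,& \dot U&=-wT-(\kappa-N)U,& 2\dot N&=1-N^2-2U^2-T^2-\Lambda r^2,\\
\dot w&=rU,& \dot T&=-2wU-NT,& \dot\kappa&=1+2U^2-2\Lambda r^2-\kappa^2,
\end{aligned}
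\end{equation}
with
\begin{equation}
\label{eqn_Ctau}
2\kappa N=1+N^2+2U^2-T^2-\Lambda r^2.
\end{equation}
In particular, $\dot N=(\kappa-N)N-2U^2$. The function $H$ is the $\tau$-derivative of $\log(r^2V)$, and
\begin{equation}
\label{eqn_Riccati}
\dot H=1-\frac{H^2}{4}-\frac34(\kappa-N)^2-2\Lambda r^2\leq1-\frac{H^2}4,\qquad 2\dot N\leq1-N^2.
\end{equation}

\begin{remark}
\label{rem_symmetry}
The equations are invariant under $x\mapsto x_0-x$, under $w\mapsto-w$, and under constant rescaling of $V$. Suppose a solution with a regular centre at $0$ reaches a point $x_*$ with $V>0$ and $N=V'=wU=0$. By uniqueness, $r$ and $V$ are even about $x_*$, and $w$ is even or odd. The solution is therefore closed, with $\omega=2x_*$.
\end{remark}

\section{Local Analysis}
\label{sec_local}
We normalize $V(0)=w(0)=1$ at a regular centre. Near the point
$$p_0:\quad (r,U,T,N)=(0,0,0,1),$$
put $w=\sqrt{1-rT}$ and eliminate $\kappa$ by \eqref{eqn_Ctau}. Then \eqref{eqn_system} is an analytic vector field in $(r,U,T,N)$. It vanishes at $p_0$, where its linearization is
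$$
\begin{bmatrix}
1&0&0&0\\ 0&0&-1&0\\ 0&-2&-1&0\\ 0&0&0&-1
\end{bmatrix}.
$$
The eigenvalues are $1,1,-1,-2$. The flow on the two-dimensional unstable manifold has no resonances. By Poincar\'e's linearization theorem, this manifold has a unique local parametrization
$$\Psi_\Lambda(\xi,\zeta)=p_0+(\xi,-\zeta,\zeta,0)+O(\xi^2+\zeta^2),$$
analytic in $(\xi,\zeta,\Lambda)$, for which the curves $\Psi_\Lambda(e^\tau\xi,e^\tau\zeta)$ are integral curves. By uniqueness, $(\xi,\zeta)\mapsto-(\xi,\zeta)$ corresponds to the symmetry $(r,U,T)\mapsto-(r,U,T)$.

Consider the curve $\Psi_\Lambda(e^\tau,2be^\tau)$ with $b\in\mathbb R$. Along it, $r$ and $x=\int_{-\infty}^\tau r$ are odd analytic functions of $e^\tau$, while $w$ and $\log V=\int_{-\infty}^\tau(\kappa-N)$ are even. It therefore gives a solution with a regular centre and
$$w=1-bx^2+O(x^4).$$
We denote by $\gamma_{b,\Lambda}$ its extension to the maximal interval $(0,\omega)$ on which $r,V>0$. The functions $r,w,V$ and their derivatives depend continuously on $(b,\Lambda)$, uniformly on compact subsets of $[0,\omega)$. Conversely, any solution that tends to $p_0$ with $w\to1$ as $\tau\to-\infty$ lies on the unstable manifold, so it is one of the $\gamma_{b,\Lambda}$. This includes all solutions with a regular centre. We identify a solution with its parameter $(b,\Lambda)$, and topologize families of solutions accordingly.

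For $b=0$ we obtain de Sitter space,
\begin{equation}
\label{eqn_dS}
w=1,\qquad r=\frac{\sin kx}{k},\qquad V=\cos kx,\qquad k^2=\frac\Lambda3.
\end{equation}
It is a horizon solution without nodes. General horizons are described by the following version of \cite[Section 3.6]{BFM06}.

\begin{proposition}
\label{prop_local horizon}
Given $x_h,w_h\in\mathbb R$, $r_h>0$ and $c\neq0$, there is exactly one local solution on the side $c(x-x_h)>0$ with
$$(r,w,V,V',N,U)\to(r_h,w_h,0,c,0,0)\quad\text{as }x\to x_h.$$
It has a regular horizon at $x_h$ and depends continuously on the data.
\end{proposition}
\begin{proof}
Put $s=x-x_h$ and
$$u=(r,\,w,\,r^2V'),\qquad v=\left(\frac{VU}{s},\ \frac{VrN}{s},\ \frac Vs-V'\right).$$
The conditions say that $u\to u_0:=(r_h,w_h,r_h^2c)$ and $v\to0$. The functions $V/s$, $U$ and $N$ are analytic in $(u,v)$ near $(u_0,0)$. Hence \eqref{eqn_U}, \eqref{eqn_V} and \eqref{eqn_VrN} take the form $u'=f_1$, $(sv)'=sf_2$, with $f_1,f_2$ analytic in $(s,u,v)$. Equivalently,
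$$u(s)=u_0+\int_0^sf_1\,d\sigma,\qquad v(s)=\frac1s\int_0^s\sigma f_2\,d\sigma.$$
The right-hand side is a contraction, both on a short one-sided interval and on a small complex disc. This gives uniqueness, analyticity and continuous dependence. The remaining equations \eqref{eqn_N} and \eqref{eqn_C} hold by Proposition \ref{prop_Bianchi}. The required parities follow from uniqueness and the symmetry $(s,V)\mapsto(-s,-V)$.
\end{proof}

\section{Global Analysis}
\label{sec_global}
We call closed solutions and horizon solutions \emph{regular}. We first determine how a solution can end and how regular solutions behave under perturbation. We then introduce two barrier functions and deduce compactness. Propositions \ref{prop_basic}--\ref{prop_second centre} are essentially contained in \cite{BFM94,BFM06}; we include proofs of the statements in the form needed here.

\begin{proposition}
\label{prop_basic}
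Along $\gamma_{b,\Lambda}$ we have $N\leq1$, $H\leq2$ and $\Lambda r^2\leq3$. If $b\neq0$, then $N$ has at most one zero, and it changes sign there. Wherever $N\geq0$,
\begin{equation}
\label{eqn_U bound}
2U^2\leq\tfrac13+T^2+\Lambda r^2.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eqn_Riccati}, a value $N>1$ or $H>2$ would increase in backward time. This contradicts $(N,H)\to(1,2)$ at the centre. If $b\neq0$, the analytic function $U$ has isolated zeros, so $N/V$ strictly decreases by \eqref{eqn_mass}. The second identity in \eqref{eqn_mass} gives $\Lambda r^2\leq3$ while $N\geq0$, and $r$ decreases afterwards. Finally, \eqref{eqn_U bound} follows from \eqref{eqn_Ctau}, $\kappa\leq2-N$ and $4N-3N^2-1\leq\frac13$.
\end{proof}

By uniqueness for \eqref{eqn_U}, all nodes are simple. For the same reason, if $b\neq0$ then $U\neq0$ at any point of $(0,\omega)$ where $|w|=1$.

\begin{proposition}
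\label{prop_strip}
If $b>0$ and $|w|=1$ at some point of $(0,\omega)$, then $|w|>1$ from there on. A regular solution satisfies $b\geq0$, $|w|\leq1$ and $N\geq-1$. It has a node unless $b=0$.
\end{proposition}
\begin{proof}
At the first point with $|w|=1$ we have $VwU>0$. By \eqref{eqn_VwU}, the function $VwU$ increases while $|w|>1$, so $|w|$ keeps increasing. For $b<0$ the same holds from the centre on. Neither case is regular, since $VwU\to0$ at a centre and at a horizon. If $N<-1$ somewhere, then $N$ keeps decreasing and cannot tend to $-1$ or $0$. Finally, if $0<w<1$ on $(0,\omega)$, then $VU$ strictly decreases by \eqref{eqn_U} and cannot vanish at both ends.
\end{proof}

From now on $(b,\Lambda)$ ranges over $\mathcal P:=[0,\infty)\times(0,\infty)$. By \eqref{eqn_U}, the function $w$ is non-increasing up to its first node. Define
$$x_e:=\sup\{x<\omega\mid |w|\leq1\text{ on }(0,x)\}.$$
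It is lower semicontinuous on $\mathcal P$, and so is the number of nodes. We say that the solution \emph{escapes} if $x_e<\omega$. Escaping solutions form an open set, on which the number of nodes is finite and locally constant. We call a solution \emph{admissible} if $|w|\leq1$ and $N\geq-1$ on $(0,\omega)$. Admissible solutions form a closed subset of $\mathcal P$ that contains all regular solutions.

\begin{proposition}
\label{prop_ends}
Suppose a solution does not escape and $r$ does not tend to $0$ as $x\to\omega$. Then one of the following holds.
\begin{enumerate}
\item[(i)] It is a horizon solution, with $V'(\omega)<0$ and $w(\omega)\neq0$.
\item[(ii)] We have $\omega=\infty$ and $\Lambda\leq\frac14$, and there are infinitely many nodes.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $r$ is bounded and eventually monotone, so it has a positive limit. In particular, $T$ is bounded near $\omega$.

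Suppose $\omega<\infty$. Then $\tau$ is bounded above, and $V$ is bounded since $H$ is bounded above. By \eqref{eqn_U} and \eqref{eqn_VrN}, the functions $VU$ and $VrN$ have limits at $\omega$. By \eqref{eqn_VwU}, the function $VU^2$ is integrable. Hence $V'$ and $V$ have finite limits by \eqref{eqn_V}. If the limit of $V$ were positive, the solution would extend. Thus $V\leq C(\omega-x)$ and $\int^\omega dx/V=\infty$. As $w$ and $r^2$ are bounded, the limits of $VU$ and $VrN$ must be zero.

Since $\log(r^2V)\to-\infty$, we have $H<-2$ at some point, and hence at all later points by \eqref{eqn_Riccati}. So $r^2V$ decreases near $\omega$, and $\int_x^\omega V\leq C(\omega-x)V(x)$. Integrating \eqref{eqn_U} and \eqref{eqn_VrN} from $\omega$ gives
$$|N(x)|\leq C(\omega-x),\qquad |U(x)|\leq C(\omega-x)\sup_{[x,\omega)}|w|.$$
Thus $w$ has a limit. If that limit were zero, the second estimate would force $w\equiv0$. Equation \eqref{eqn_V} is a linear equation for $V$ with bounded coefficients, so $V'(\omega)\neq0$. Now Proposition \ref{prop_local horizon} gives (i).

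Suppose $\omega=\infty$, so that $\tau\to\infty$. Then $H\geq-2$ and $N\geq-1$, since otherwise \eqref{eqn_Riccati} forces blow-up at finite $\tau$. Hence $\kappa$ is bounded, and so is $U$ by \eqref{eqn_Ctau}. The limit set of the integral curve of \eqref{eqn_system} is compact and invariant, and $r$ is a positive constant on it. On this set we obtain in turn
$$N=0,\qquad U=0,\qquad wT=0,\qquad T^2+\Lambda r^2=1.$$
Moreover, $\kappa$ is a bounded entire solution of $\dot\kappa=1-2\Lambda r^2-\kappa^2$. This forces $2\Lambda r^2\leq1$ and $|\kappa|\leq1$. Hence $T\neq0$, $w=0$, and $1=r^{-2}+\Lambda r^2\geq2\sqrt\Lambda$. It follows that $|\kappa-2N|\leq\frac32$ and $w^2\leq\frac14$ along the solution for large $\tau$. Between nodes, $z=\dot w/w$ then satisfies
$$\dot z=-z^2-(\kappa-2N)z-(1-w^2)\leq-z^2+\tfrac32|z|-\tfrac34\leq-c(1+z^2)$$
with $c>0$. So $z$ cannot remain finite on a half-line, and (ii) holds.
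\end{proof}

\begin{proposition}
\label{prop_second centre}
An admissible solution with $r\to0$ as $x\to\omega$ is closed.
\end{proposition}
\begin{proof}
We have $b>0$, and $N<0$ eventually. Since $\dot r\geq-r$, we have $\tau\to\infty$. As above, $H\geq-2$, so eventually $-2\leq\kappa\leq3$. The equation for $\dot N$ bounds the integral of $2U^2+T^2$ over each unit $\tau$-interval. The pair $(U,T)$ solves a linear system with bounded coefficients, so it is bounded. Therefore $1-w^2=rT\to0$.

After a change of sign, $w\to1$ from below. Then $VU$ eventually decreases by \eqref{eqn_U}. A negative value of $U$ would therefore persist, so eventually $U\geq0$. Since $2\sqrt2\,UT\leq2U^2+T^2$, we get
$$\frac{d}{d\tau}(UT)=-w(2U^2+T^2)-\kappa UT\leq-\left(w-\frac1{\sqrt2}\right)(2U^2+T^2).$$
As $UT\geq0$, the function $2U^2+T^2$ is integrable. Its derivative is bounded, so $U,T\to0$. Now $2\dot N=1-N^2+o(1)$ and $-1\leq N<0$ imply $N\to-1$. The reflected solution thus emanates from $p_0$, and it has a regular centre by Section \ref{sec_local}.
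\end{proof}

The next two propositions control the number of nodes near a regular solution.

\begin{proposition}
\label{prop_crossing}
If an admissible solution satisfies $|w(x_0)|\geq\frac12$ and $r\leq\frac25$ on $[x_0,\omega)$, then it has no node in $[x_0,\omega)$. Consequently, all admissible solutions near a closed solution have the same number of nodes.
\end{proposition}
\begin{proof}
Otherwise there is an interval on which $|w|$ passes from $\frac12$ to $0$ and stays at most $\frac12$. There $T^2>2$, so $2\dot N\leq-2U^2-\frac12T^2\leq-2|U|T$. Across this interval $N$ decreases by at least
$$\int|U|T\,d\tau=\int\frac{1-w^2}{r^2}\,|dw|\geq\frac{25}{4}\cdot\frac{11}{24}>2.$$
This contradicts $|N|\leq1$. A closed solution has a point $x_0$ with $N<0$, $r<\frac25$ and $|w|>\frac12$. These inequalities and the number of nodes before $x_0$ persist under perturbation, and $r$ decreases after $x_0$.
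\end{proof}

\begin{proposition}
\label{prop_near horizon}
Consider a horizon solution with $n$ nodes. Write $\omega_0$ for its endpoint, $r_h=r(\omega_0)$ and $-k=V'(\omega_0)$. For each $\epsilon>0$ there is $x_1\in(\omega_0-\epsilon,\omega_0)$ such that every sufficiently nearby solution satisfies $x_1<x_e\leq x_1+\epsilon$ and
\begin{equation}
\label{eqn_near horizon}
|r-r_h|+|V'+k|+|VU|\leq\epsilon\quad\text{on }[x_1,x_e).
\end{equation}
Moreover, every sufficiently nearby solution either is a horizon solution with $n$ nodes, or escapes with $n$ or $n+1$ nodes.
\end{proposition}
\begin{proof}
Take $x_1=\omega_0-\eta$ beyond the last node, with $\eta$ small. Below, $C$ depends only on the given solution. By the parities at the horizon and continuous dependence, nearby solutions have $x_e>x_1$, have $n$ nodes in $(0,x_1]$, and satisfy
$$V\leq C\eta,\qquad |r-r_h|+|V'+k|+|VU|+|VrN|\leq C\eta^2\qquad\text{at }x_1.$$
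Let $I$ be the maximal subinterval of $[x_1,x_e)$ starting at $x_1$ on which $|r-r_h|<\frac{r_h}2$ and $V'<-\frac k2$. Then $|I|\leq C\eta$ and $\int_IV\leq C\eta^2$. By \eqref{eqn_U} and \eqref{eqn_VrN}, we have $|VU|+|VrN|\leq C\eta^2$ on $I$. By \eqref{eqn_VwU}, we have $\int_IVU^2\leq C\eta^2$. So $r^2V'$ varies by at most $C\eta^2$ on $I$. Write \eqref{eqn_C} as
$$N(2rV'+VN)=V(1+2U^2-T^2-\Lambda r^2).$$
For small $\eta$ we have $|2rV'+VN|\geq\frac14r_hk$, and hence $\int_I|N|\leq C\eta^2$. It follows that $|r-r_h|+|V'+k|\leq C\eta^2$ on $I$. Therefore $I=[x_1,x_e)$, which proves the first assertion. By Proposition \ref{prop_ends}, a nearby solution that does not escape is a horizon solution.

Suppose $x_2\in I$ is a node, and $x_3>x_2$ is another node or the horizon. Then $VwU$ vanishes at both points, and \eqref{eqn_VwU} gives
$$E:=\int_{x_2}^{x_3}VU^2\leq C\int_{x_2}^{x_3}Vw^2.$$
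Since $V$ decreases, the Cauchy--Schwarz inequality gives $V(x)w(x)^2\leq(x-x_2)E$. Thus $0<E\leq C\eta^2E$, which is impossible for small $\eta$. So there is at most one node in $I$, and there is none if the solution has a horizon.
\end{proof}

\begin{proposition}
\label{prop_large b}
There is $B>0$ such that, for $b\geq B$ and $\Lambda\leq1$, some point $x_0$ satisfies $N(x_0)<0$, with $r<\frac25$ and $\frac12<w<1$ on $(0,x_0]$. Such a solution is not regular.
\end{proposition}
\begin{proof}
After a shift of $\tau$, the solution is $\Psi_\Lambda(\frac{1}{2b}e^\tau,e^\tau)$ near $\tau=-\infty$. As $b\to\infty$ it converges to the integral curve $\gamma_\infty$ of \eqref{eqn_system} that starts as $\Psi_\Lambda(0,e^\tau)$. This curve lies in $\{r=0,\,w=1\}$ and does not depend on $\Lambda$. The convergence is uniform for $\Lambda\in[0,1]$ and $\tau\leq\tau_0$, for any $\tau_0$ in the domain of $\gamma_\infty$. It suffices to show that $N$ becomes negative on $\gamma_\infty$.

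Suppose $N\geq0$ throughout. The functions $u=-U$ and $T$ satisfy $\dot u=T-(\kappa-N)u$ and $\dot T=2u-NT$, so they stay positive. We have $N\leq1$, and $0<\kappa\leq2$ because $\dot\kappa\geq1-\kappa^2$ and $H\leq2$. By \eqref{eqn_U bound}, the functions $T$ and $u$ grow at most exponentially. Hence $\gamma_\infty$ exists for all $\tau$. But
$$\frac d{d\tau}(uT)=2u^2+T^2-\kappa uT\geq(2\sqrt2-2)\,uT,$$
so $2\dot N\leq1-2\sqrt2\,uT\to-\infty$, a contradiction.

For $b\geq B$ we have $r<\frac25$ on all of $(0,\omega)$. A regular solution would have no node by Proposition \ref{prop_crossing}, contrary to Proposition \ref{prop_strip}.
\end{proof}

We now define the barrier functions
\begin{equation}
\label{eqn_Phi}
\begin{split}
D&:=w-N,\\
\Phi&:=(1-2\Lambda r^2)\,r^2V'+(1+4\Lambda r^2)\,VrN+8\Lambda r^2\,VwU.
\end{split}
\end{equation}
By Proposition \ref{prop_identities}, they satisfy
\begin{align}
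\label{eqn_D'}
2rD'+(w+N)D&=2\left(U+\frac r2\right)^2+\left(T-\frac r2\right)^2+\left(\Lambda-\frac34\right)r^2,\\
\label{eqn_Phi'}
\frac{\Phi'}{V}&=2(U+4\Lambda rwN)^2+2\Lambda(5-16\Lambda w^2)r^2N^2+4\Lambda w^4+1-4\Lambda.
\end{align}
Each barrier is adapted to an extreme solution. The right-hand side of \eqref{eqn_D'} vanishes on the Einstein static universe. The right-hand side of \eqref{eqn_Phi'} vanishes on the cylinder $V=1$, $r=\sqrt2$, $w=0$, which is a solution for $\Lambda=\frac14$.

\begin{proposition}
\label{prop_upper}
If $\Lambda>\frac34$, then $w>N$ on $(0,\omega)$. The only regular solution with $\Lambda\geq\frac34$ that has a node is \eqref{eqn_Einstein}.
\end{proposition}
\begin{proof}
Let $\mu>0$ solve $2r\mu'=(w+N)\mu$. Then $\mu$ tends to $0$ at the initial centre. For $\Lambda\geq\frac34$, the function $\mu D$ is non-decreasing by \eqref{eqn_D'}, so $w\geq N$. The inequality is strict if $\Lambda>\frac34$.

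Suppose the solution is regular, and let $\sigma$ be the sign of $w(\omega)$. Apply the same argument after replacing $(x,w)$ by $(\omega-x,\sigma w)$. The new $\mu D$ starts from $0$ at a centre, and from a positive value at a horizon. Hence $\sigma w\geq-N$. At a node $x_0$ the two inequalities give $D(x_0)=0$. So the right-hand side of \eqref{eqn_D'} vanishes on $(0,x_0)$. Thus $\Lambda=\frac34$ and $U=-\frac r2$, that is, $b=\frac14$. This is \eqref{eqn_Einstein}.
\end{proof}

We say that a solution \emph{collapses} if at some point
$$|w|<1,\qquad N<0,\qquad \Lambda r^2<\tfrac15.$$
This is an open condition. It holds for every non-escaping solution with $r\to0$ as $x\to\omega$.

\begin{proposition}
\label{prop_lower}
Let $\Lambda\leq\frac14$. Then $\Phi$ is positive and non-decreasing on $(0,x_e)$. There is no closed solution, and a collapsing solution neither escapes nor has a horizon.
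\end{proposition}
\begin{proof}
All terms in \eqref{eqn_Phi'} are non-negative when $|w|\leq1$, if $1-4\Lambda$ is counted as one term. Also $\Phi(0)=0$ and $\Phi'(0)=1$. This proves the first claim. A closed solution would have $\Phi(\omega)=0$. At a horizon, $0<\Phi=(1-2\Lambda r^2)r^2V'$ and $V'<0$, so
\begin{equation}
\label{eqn_horizon radius}
\Lambda r(\omega)^2>\tfrac12.
\end{equation}
This is impossible for a collapsing solution, because $N<0$ persists.

Suppose a collapsing solution escapes. At $x_e$ we have $T=0$, $N<0$ and $\ell:=\Lambda r^2<\frac15$. By \eqref{eqn_Ctau}, we have $2\kappa N\geq N^2+2U^2$ there. Since $8\Lambda r\leq4\sqrt\ell$,
\begin{align*}
\frac{N\Phi}{Vr}&=(1-2\ell)\kappa N+6\ell N^2+8\Lambda rwUN\\
&\geq(1-2\ell)U^2-4\sqrt\ell\,|UN|+\left(\tfrac12+5\ell\right)N^2.
\end{align*}
The discriminant of this quadratic form is $40\ell^2-2<0$. Hence $N\Phi>0$, which contradicts $N<0<\Phi$.
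\end{proof}

Let $\mathcal C_n$ and $\mathcal H_n$ be the sets of closed solutions and of horizon solutions with $n$ nodes, and put $\mathcal R_n=\mathcal C_n\cup\mathcal H_n$.

\begin{lemma}
\label{lem_compact}
For $n\geq1$, the set $\mathcal R_n$ is closed in $\mathcal P$ and lies in $(0,B)\times(0,\frac34]$. The set $\mathcal C_n$ is compact. For each $\epsilon>0$, only finitely many $\mathcal R_n$ meet $\{\Lambda\geq\frac14+\epsilon\}$.
\end{lemma}
\begin{proof}
The inclusion follows from Propositions \ref{prop_large b} and \ref{prop_upper}. By Propositions \ref{prop_ends} and \ref{prop_second centre}, an admissible solution is regular if it has finitely many nodes or if $\Lambda>\frac14$. By Propositions \ref{prop_crossing} and \ref{prop_near horizon}, the number of nodes is constant among the admissible solutions near a regular one.

A limit of solutions in $\mathcal R_n$ is admissible and has at most $n$ nodes. So it is regular and has exactly $n$ nodes. By Proposition \ref{prop_near horizon}, the set $\mathcal H_n$ is open in $\mathcal R_n$. Hence $\mathcal C_n$ is closed, and it is compact since it lies in $\{\Lambda>\frac14\}$. Finally, a sequence of regular solutions with $\Lambda\geq\frac14+\epsilon$ whose node numbers tend to infinity would accumulate at an admissible solution with $\Lambda>\frac14$. That solution is regular, which contradicts the local constancy above.
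\end{proof}

Every closed solution has a node. Theorem \ref{thm_bounds} therefore follows from Propositions \ref{prop_upper} and \ref{prop_lower} and Lemma \ref{lem_compact}.

\section{The shooting arguments}
\label{sec_shooting}
We begin with the symmetric closed solutions. Stop each solution at
$$x_*:=\sup\{x<x_e\mid N>0\text{ on }(0,x)\}.$$
By Proposition \ref{prop_ends}, there are three cases.
\begin{enumerate}
\item[(a)] $x_*<\omega$, and $N$ or $1-w^2$ changes sign at $x_*$.
\item[(b)] $x_*=\omega$ is a regular horizon.
\item[(c)] $x_*=\infty$, and there are infinitely many nodes.
\end{enumerate}
Let $\theta$ be the continuous polar angle of the non-vanishing vector $(w,-VU)$, with $\theta(0)=0$. On $(0,x_e)$,
$$(w^2+V^2U^2)\,\theta'=V\left(U^2+\frac{w^2T}{r}\right)\geq0,$$
with strict inequality if $b>0$. Let $\theta_*\in[0,\infty]$ be the limit of $\theta$ at $x_*$. It is infinite exactly in case (c). In the other two cases, a subscript $*$ denotes the value of a function at $x_*$.

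\begin{proposition}
\label{prop_continuity}
The function $\theta_*\colon\mathcal P\to[0,\infty]$ is continuous. The functions $V'_*$ and $T_*$ are continuous on $\{\theta_*<\infty\}$. If $N_*=0$, then
\begin{equation}
\label{eqn_equator}
T_*^2+\Lambda r_*^2\geq1.
\end{equation}
\end{proposition}
\begin{proof}
The function $x_*$ is lower semicontinuous. In case (a) it is continuous because of the sign change, and continuity of the three functions follows. In case (c), monotonicity of $\theta$ shows that $\theta_*$ is arbitrarily large for nearby parameters.

In case (b), apply Proposition \ref{prop_near horizon}. Nearby solutions have $x_1<x_*\leq x_1+\epsilon$ and satisfy \eqref{eqn_near horizon}. By \eqref{eqn_U bound}, the function $U$ is uniformly bounded on $[x_1,x_*)$, so $w$ varies there by $O(\epsilon)$. Thus $(r,w,VU,V')$ stays within $O(\epsilon)$ of its value at the given horizon. As $w\neq0$ at that horizon, continuity follows.

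In case (a), inequality \eqref{eqn_equator} follows from \eqref{eqn_C}. In case (b), it follows from \eqref{eqn_N}, since $N_*=U_*=0$ and $N'_*\leq0$.
\end{proof}

\begin{proposition}
\label{prop_sign}
Fix $\Lambda=\frac18$, and let
$$K:=\left\{b\in[0,B]\ \middle|\ \theta_*<\infty,\ T_*^2>\tfrac12\right\}.$$
Then $B\in K$, $0\notin K$, and $\theta_*=\infty$ on the boundary of $K$ in $[0,B]$. If $\theta_*=\frac{n\pi}2$ for an integer $n\geq1$, then $V'_*>0$ when $b\in K$, and $V'_*<0$ when $b\notin K$.
\end{proposition}
\begin{proof}
Suppose $\theta_*<\infty$ and $T_*^2\geq\frac12$. Then $|w_*|<1$, so $N_*=0$. Also $r_*^2\leq2$, so $\Lambda r_*^2\leq\frac14$, and $T_*^2\geq\frac34$ by \eqref{eqn_equator}. Thus $T_*^2$ never equals $\frac12$, and $K$ is open and closed in the open set $\{\theta_*<\infty\}$. For $b=0$ we have $T_*=0$. For $b=B$ we have $N_*=0$ and $r_*<\frac25$, so $B\in K$ by \eqref{eqn_equator}.

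Suppose $\theta_*=\frac{n\pi}2$. Then $VwU=0$ at $x_*$, so $x_*$ is not a point of escape, and $N_*=0$. Proposition \ref{prop_lower} gives
$$0<\Phi_*=(1-2\Lambda r_*^2)\,r_*^2V'_*.$$
If $b\in K$, then $\Lambda r_*^2\leq\frac14$. If $b\notin K$, then $\Lambda r_*^2\geq1-T_*^2>\frac12$. The signs follow.
\end{proof}

\begin{lemma}
\label{lem_winding}
For each $n\geq2$ there is a point of $Q=[0,B]\times[\frac18,1]$ with $\theta_*=\frac{n\pi}2$ and $V'_*=0$.
\end{lemma}
\begin{proof}
Define $F\colon Q\to\mathbb C$ by
$$F=\begin{cases}
\theta_*-\frac{n\pi}2+i\left(\frac{n\pi}2+1-\theta_*\right)V'_*&\text{if }\theta_*\leq\frac{n\pi}2+1,\\
1&\text{otherwise.}
\end{cases}$$
It is continuous by Proposition \ref{prop_continuity}. Suppose it has no zero. On the three sides $b=0$, $b=B$ and $\Lambda=1$, we have $w>0$ on $(0,x_*)$, by \eqref{eqn_dS} and Propositions \ref{prop_large b} and \ref{prop_upper}. There $\theta_*\leq\frac\pi2$, so $\operatorname{Re}F<0$. Hence $F$ has a continuous argument $\alpha$ on $Q$ whose values on these sides lie in $(\frac\pi2,\frac{3\pi}2)$.

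On the side $\Lambda=\frac18$, Proposition \ref{prop_sign} shows that $F$ avoids the negative imaginary axis for $b\in K$, and the positive imaginary axis for $b\notin K$. Let $\alpha_0(b)$ be the argument of $F$ taken in $(-\frac\pi2,\frac{3\pi}2)$ for $b\in K$, and in $(-\frac{3\pi}2,\frac\pi2)$ for $b\notin K$. Near the boundary of $K$ we have $F=1$ and $\alpha_0=0$. So $\alpha_0$ is continuous, and $\alpha-\alpha_0$ is constant on this side. However, $\alpha-\alpha_0$ equals $0$ at $b=B$ and $2\pi$ at $b=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_closed}]
For $n=1$ take \eqref{eqn_Einstein}. For $n\geq2$ take the solution from Lemma \ref{lem_winding}. Since $V'_*=0$, the point $x_*$ is not a horizon. Hence $V_*>0$, with $w_*=0$ for odd $n$ and $U_*=0$ for even $n$. In particular $x_*$ is not a point of escape, so $N_*=0$. By Remark \ref{rem_symmetry}, the solution is closed and has the stated symmetry. Since $\theta$ strictly increases, there are $\lfloor n/2\rfloor$ nodes in $(0,x_*)$. The total number is therefore $n$.
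\end{proof}

We turn to horizon solutions. For a fixed $\Lambda_0\in(0,\frac14]$, define
$$S_n:=\{b\in[0,B]\mid \gamma_{b,\Lambda_0}\text{ does not collapse and has at most $n$ nodes}\}.$$

\begin{proposition}
\label{prop_boundary}
The set $S_n$ is closed, contains $0$ and does not contain $B$. Each of its boundary points in $[0,B]$ gives a horizon solution with exactly $n$ nodes.
\end{proposition}
\begin{proof}
Collapsing and having more than $n$ nodes are open conditions. The claims about $0$ and $B$ follow from \eqref{eqn_dS} and Proposition \ref{prop_large b}. By Proposition \ref{prop_ends}, a solution in $S_n$ escapes or has a horizon. By Proposition \ref{prop_lower}, no solution of either kind collapses. An escaping solution in $S_n$ is therefore an interior point. By Proposition \ref{prop_near horizon}, so is a horizon solution with fewer than $n$ nodes.
\end{proof}

\begin{lemma}
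\label{lem_continuum}
For $n\geq1$ and $\Lambda_0\in(0,\frac14]$, some connected component of $X=\mathcal R_n\cap\{\Lambda\geq\Lambda_0\}$ meets both $\{\Lambda=\Lambda_0\}$ and $\mathcal C_n$.
\end{lemma}
\begin{proof}
Let $Q=[0,B]\times[\Lambda_0,1]$. By Lemma \ref{lem_compact}, the set $X\subset Q$ is compact and misses the sides $b=0$, $b=B$ and $\Lambda=1$. In a compact metric space, two closed sets that are not both met by any one component can be separated by an open and closed set. So if the lemma fails, then $X$ is a disjoint union of compact sets
$$X_1\supset X\cap\{\Lambda=\Lambda_0\},\qquad X_2\supset\mathcal C_n.$$
We have $X_1\subset\mathcal H_n$, and $X_1$ is non-empty by Proposition \ref{prop_boundary}.

Put $d=\min\{\delta^{-1}\operatorname{dist}(\cdot,X_1),1\}$ on $Q$. Choose $\delta>0$ so small that $d=1$ on $X_2$ and on the three sides above. By Proposition \ref{prop_near horizon} and compactness, we may also assume that every solution with $0<d<1$ escapes. Define
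$$f=\begin{cases}
e^{-i\pi d}&\text{if the solution has at most $n$ nodes},\\
e^{i\pi d}&\text{otherwise}.
\end{cases}$$
The two formulas agree where $d\in\{0,1\}$, and the number of nodes is locally constant where $0<d<1$. So $f$ is continuous, and $f=e^{i\pi\phi}$ for a continuous function $\phi$ on $Q$. Since $f=-1$ on the three sides, $\phi(0,\Lambda_0)=\phi(B,\Lambda_0)$.

On the side $\Lambda=\Lambda_0$, let $\phi_0=-d$ on $S_n$ and $\phi_0=d$ elsewhere. By Proposition \ref{prop_boundary}, the function $d$ vanishes on the boundary of $S_n$, so $\phi_0$ is continuous. Escaping solutions do not collapse, so $f=e^{i\pi\phi_0}$. Hence $\phi-\phi_0$ is constant on this side. This contradicts $\phi_0(0)=-1$ and $\phi_0(B)=1$.
\end{proof}

The component in Lemma \ref{lem_continuum} contains a solution for each $\Lambda\in[\Lambda_0,\Lambda_n)$, and this is a horizon solution by the definition of $\Lambda_n$. As $\Lambda_0$ can be arbitrarily small, Theorem \ref{thm_branch} is proved.

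\begin{remark}
By connectedness, some solution in $\mathcal C_n$ is a limit of solutions in $\mathcal H_n$. Along such a sequence, $N$ eventually becomes negative before the horizon, and the horizon radius tends to zero. These are the ``bag of gold'' solutions of \cite[Section 6]{VSLHB} whose equator lies in the static region.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_bh}]
For $a\in(0,1]$, Proposition \ref{prop_local horizon} gives a solution that starts at a regular horizon $x=0$ with $r=r_0$, $w=a$ and $V'=1$. It depends continuously on $a$. We check that the preceding analysis applies to this family.

Equations \eqref{eqn_mass} and \eqref{eqn_Riccati} again show that $N\leq1$, that $\Lambda r^2\leq3$, and that $N/V$ is non-increasing. They also show that $H$ is bounded above away from $x=0$. The function $w$ is non-increasing up to its first node, and $|w|>1$ persists after an escape. These are the only properties of the initial end used in Propositions \ref{prop_ends} and \ref{prop_near horizon}. Moreover, $\Phi(0)=(1-2\Lambda r_0^2)r_0^2>0$, so the proof of Proposition \ref{prop_lower} applies as well.

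For $a=1$ we have the Schwarzschild--de Sitter solution, which has no node and does not collapse. By \eqref{eqn_N},
$$2r_0N'(0)=1-\frac{(1-a^2)^2}{r_0^2}-\Lambda r_0^2.$$
This is negative for small $a$ because $r_0\leq1$, and then the solution collapses. So the set of $a$ for which the solution does not collapse and has at most $n$ nodes has a boundary point in $(0,1]$. By the proof of Proposition \ref{prop_boundary}, the corresponding solution has exactly $n$ nodes and ends at a regular horizon. The bound on its radius is \eqref{eqn_horizon radius}.
\end{proof}

\appendix
\section{Computations of the identities}
\label{app_identities}
Let $e_1$, $e_2$ and $\Gamma$ be the left-hand side minus the right-hand side of \eqref{eqn_N}, \eqref{eqn_V} and \eqref{eqn_C}, respectively.

\begin{proposition}
\label{prop_Bianchi}
If \eqref{eqn_U} holds, then
\begin{equation}
\label{eqn_Bianchi}
(r\Gamma)'=(rV)'e_1+2Ne_2.
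\end{equation}
If \eqref{eqn_U}, \eqref{eqn_V} and \eqref{eqn_VrN} hold, then $r^2V\Gamma$ is constant. In particular, a solution of these three equations that is smooth up to a zero of $V$ also satisfies \eqref{eqn_N} and \eqref{eqn_C}.
\end{proposition}
\begin{proof}
Put $W=1-N^2+2U^2-T^2-\Lambda r^2$, so that $r\Gamma=2Nr^2V'-rVW$. From \eqref{eqn_U} and $rT'=-2wU-NT$ we get
$$rVW'=-2rVNN'-4rV'U^2+2VN(T^2-\Lambda r^2).$$
Hence $(r\Gamma)'=(rV)'(2rN'-W+4U^2)+2Ne_2$, which is \eqref{eqn_Bianchi}. We also have
$$\Gamma+Ve_1=2(VrN)'-2V(1-T^2-\Lambda r^2).$$
So \eqref{eqn_VrN} means $Ve_1=-\Gamma$. With $e_2=0$, equation \eqref{eqn_Bianchi} becomes $(r^2V\Gamma)'=0$.
\end{proof}

\begin{proposition}
\label{prop_identities}
Every solution satisfies \eqref{eqn_D'} and \eqref{eqn_Phi'}.
\end{proposition}
\begin{proof}
By \eqref{eqn_N} and $w^2-1=-rT$,
$$2rD'+(w+N)D=2U^2+2rU+T^2-rT+\Lambda r^2.$$
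Completing the squares gives \eqref{eqn_D'}.

Put $\ell=\Lambda r^2$, so that $r\ell'=2\ell N$. We differentiate the three terms of $\Phi$. Equations \eqref{eqn_V} and \eqref{eqn_C} are used for the first, \eqref{eqn_VrN} for the second, and \eqref{eqn_VwU} for the third:
\begin{align*}
\frac{\Phi'}V&=(1-2\ell)(2U^2+T^2-\ell)-2\ell(1-N^2+2U^2-T^2-\ell)\\
&\quad+(1+4\ell)(1-T^2-\ell)+8\ell N^2\\
&\quad+8\ell U^2-8\Lambda w^2(1-w^2)+16\Lambda rwNU\\
&=2U^2+16\Lambda rwNU+10\ell N^2+1-4\ell T^2-8\Lambda w^2(1-w^2).
\end{align*}
Since $\ell T^2=\Lambda(1-w^2)^2$, the last two terms add up to $-4\Lambda(1-w^4)$. Completing the square in $U$ gives \eqref{eqn_Phi'}.
\end{proof}

\begin{example}
For \eqref{eqn_Einstein}, write $S=\sin(x/\sqrt2)$ and $C=\cos(x/\sqrt2)$. Then $\Phi=\sqrt2\,SC$, and both sides of \eqref{eqn_Phi'} equal $1-2S^2$. For \eqref{eqn_dS}, write $S=\sin kx$ and $C=\cos kx$. Then $k\Phi=S+10S^3-6S^5$, and both sides equal $1+30S^2C^2$.
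\end{example}

\end{document}
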